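\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\midp}{mid}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\title{Negative curvature and minimal entropy for pseudo-Anosov maps in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi$ be a pseudo-Anosov homeomorphism, in the sense of Martelli, of a compact $2n$-manifold, with stretch factor $\lambda$. Suppose that its flat cone metric is non-positively curved, which is automatic for closed manifolds. We show that the mapping torus of $\varphi$, with the boundary components of the fiber collapsed to points, has Gromov hyperbolic fundamental group if and only if no flat plane in the universal cover of the fiber spreads linearly across both invariant foliations. We also show that $\varphi$ has entropy $n\log\lambda$, that this is the least entropy in its homotopy class, and that the class determines $\varphi$ up to conjugacy. For these last results the curvature assumption is only needed on a finite cover. This proves Martelli's entropy conjecture for the monodromy of his fibered hyperbolic $5$-manifold.
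\end{abstract}

\section{Introduction}

Pseudo-Anosov homeomorphisms of surfaces owe much of their importance to two facts. Their mapping tori are hyperbolic \cite{Th}. They are also the simplest maps in their homotopy classes: they are unique up to conjugacy, they minimize entropy \cite{FLP}, and their orbits persist under homotopy \cite{Ha,Fa}.

Italiano, Martelli and Migliorini \cite{IMM} found hyperbolic $5$-manifolds that fiber over the circle. Martelli \cite{Ma} then defined pseudo-Anosov homeomorphisms in every even dimension, and built one on a $4$-manifold $F$ whose mapping torus is hyperbolic (see \cite{St} for a survey). He asked whether some version of Thurston's theorem holds in all dimensions \cite[Question 5]{Ma} and, for maps constructed like his, whether the mapping torus is negatively curved. He also conjectured that his map $\varphi:F\to F$ minimizes entropy in its homotopy class, with $h(\varphi)=\log\lambda^2$ and with growth rate $h(\varphi_*)=\log\lambda$ on $\pi_1(F)$.

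In what follows $M$ is a compact connected $2n$-manifold, $\bar M$ is obtained by collapsing each boundary component to a point, and $\varphi$ is a pseudo-Anosov homeomorphism with foliations $\F^u,\F^s$ and stretch factor $\lambda>1$ (see \ref{defs}). Suppose for the moment that $\bar M$ is locally CAT(0), and let $X$ be its universal cover. For $x,y\in X$, let $\nu_u(x,y)$ be the infimum, over rectifiable paths from $x$ to $y$, of the length of the component of the path along $\F^u$. Define $\nu_s$ in the same way with $\F^s$.

A \emph{flat} is an isometrically embedded Euclidean plane. We call a flat $E\subset X$ \emph{mixed} if the discs $B_R\subset E$ of radius $R$ about a fixed point satisfy
$$\liminf_{R\to\infty}\frac1R\min\{\diam_{\nu_u}B_R,\ \diam_{\nu_s}B_R\}>0 .$$
A flat contained in a leaf is not mixed. Our first result is a hyperbolization theorem at the level of groups.

\begin{teo}\label{hyp}
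Suppose that $\bar M$ is locally CAT(0), for instance that $M$ is closed. The mapping torus of $\varphi:\bar M\to\bar M$ has Gromov hyperbolic fundamental group if and only if $X$ contains no mixed flat. In particular, the group is hyperbolic if every flat of $X$ lies in a stable or unstable leaf.
\end{teo}

For $n\geq2$ the space $X$ always contains flats, so the fiber group is not hyperbolic and the combination theorem of Bestvina and Feighn \cite{BF} does not apply. In \cite{Ma}, hyperbolicity comes from an explicit tessellation by regular ideal polytopes. We know of no earlier general criterion.

For the dynamical results we need less. Say that $\varphi$ is \emph{virtually non-positively curved} if $M$ has a finite cover $M_*$ such that $\bar M_*$ is locally CAT(0).

\begin{teo}\label{ent}
Let $\varphi:M\to M$ be virtually non-positively curved. Then $h(\varphi)=n\log\lambda$ and $h(\varphi_*)=\log\lambda$. Every continuous map $g:M\to M$ homotopic to $\varphi$ satisfies $h(g)\geq h(\varphi)$. If $g$ is a homeomorphism, then $\varphi:\bar M\to\bar M$ is a factor of the restriction of $g$ to a compact invariant set.
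\end{teo}

Martelli shows that his example is virtually non-positively curved \cite[proof of Theorem 2]{Ma}; that proof is computer-assisted. So, his conjecture follows.

\begin{cor}\label{conj}
Martelli's map $\varphi:F\to F$ minimizes topological entropy among all continuous maps homotopic to it. Moreover, $h(\varphi)=\log\lambda^2$ and $h(\varphi_*)=\log\lambda$, where $\lambda=(1+\sqrt5)/2$.
\end{cor}

\begin{teo}\label{uniq}
Let $\varphi,\psi:M\to M$ be homotopic, virtually non-positively curved pseudo-Anosov homeomorphisms, possibly for different flat cone structures. Then they have the same stretch factor, and the induced maps of $\bar M$ are conjugate by a bi-Lipschitz homeomorphism. If $M$ is closed, the conjugacy is homotopic to the identity.
\end{teo}

All these results rest on the inequality $d\leq\nu_u+\nu_s$, where $d$ is the distance in $X$. On a surface, $\nu_u$ and $\nu_s$ are the transverse measures, extended to arcs by minimizing in a homotopy class (see \cite{FLP}, or \cite{AGX} for this form), and the inequality holds because one geodesic realizes both. That argument fails in higher dimensions. We prove instead that distances in $X$ are convex functions of the factors by which the two foliations are rescaled.

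Theorems \ref{ent} and \ref{uniq} then follow by the shadowing method of Handel and Fathi. For Theorem \ref{hyp} we use the singular Sol metric of \cite{CT} and ladders as in \cite{Mi}. We flatten this metric until the fibers look like their asymptotic cones, and return to the group with Gromov's local-to-global theorem, as is done for small cancellation in \cite{DG}. The passage from flats in a cone to flats in $X$ is in the spirit of \cite{Kl}.

Some problems are left open. Theorem \ref{hyp} gives negative curvature on the large scale only, and it says nothing about which monodromies are pseudo-Anosov. Does a mixed flat force a subgroup $\Z^2$ in the group of the mapping torus? Does Theorem \ref{ent} hold with no curvature assumption at the points at infinity?

\section{Preliminaries}

\subsection{Definitions and notations}\label{defs}

We use the following properties of a flat cone manifold \cite{Mc}. It is stratified by totally geodesic flat submanifolds. Each point $p$ has a neighborhood isometric to a ball about the vertex of a Euclidean cone $C_p=T_p\times C'_p$, where $T_p$ is the tangent space of the stratum of $p$. The top stratum, or \emph{regular set}, is open and dense, and it is connected in each $C_p$. The whole space is the completion of the regular set for the path metric.

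The collapsed boundary components of $\bar M$ are its \emph{points at infinity}. We count them as $0$-dimensional strata. Following \cite{Ma}, a \emph{pseudo-Anosov homeomorphism} consists of:
\begin{enumerate}
\item a flat cone structure on $\bar M$ with even-dimensional strata, locally CAT(0) except possibly at the points at infinity;
\item two orthogonal foliations $\F^u,\F^s$ of each $2k$-stratum by totally geodesic $k$-dimensional leaves;
\item a homeomorphism $\varphi$ of $\bar M$ that preserves the stratification and the foliations, is locally affine on strata, and multiplies lengths by $\lambda$ along $\F^u$ and by $\lambda^{-1}$ along $\F^s$.
\end{enumerate}
The map lifts to $M$ by blowing up: each point at infinity is replaced by its link, where $\varphi$ acts on directions. Martelli also asks that leaves of different strata match. The next lemma is all we need in this regard.

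On the regular set the foliations give a parallel splitting $E^u\oplus E^s$, and we write $v=v_u+v_s$. A vector of $T_q$ is identified with the parallel field that it defines near $q$.

\begin{lema}\label{split}
If $v\in T_q$, then $v_u$ and $v_s$ belong to $T_q$.
\end{lema}

\begin{proof}
Let $v$ be tangent to the foliation $\F^u$ of the stratum. A short segment in the direction $v$ is a limit of parallel regular segments. Applying $\varphi$ and using lower semicontinuity of length, we get $\lambda^2|v|^2\leq\lambda^2|v_u|^2+\lambda^{-2}|v_s|^2$. So, $v_s=0$. With $\varphi^{-1}$ we see likewise that vectors tangent to $\F^s$ lie in $E^s$. These two kinds of vectors span $T_q$.
\end{proof}

We write $h$ for topological entropy. We put $h(\varphi_*)=\max_\gamma\limsup_k\frac1k\log|\varphi_*^k\gamma|$, where $\gamma$ runs over a finite generating set of $\pi_1(M)$ and $|\cdot|$ is word length. This depends only on the outer automorphism, and $h(\varphi_*^j)=jh(\varphi_*)$ \cite[Expos\'e 10]{FLP}. Standard facts on CAT(0) spaces are taken from \cite{BH}.

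\subsection{The CAT(0) cover}\label{cover}

Let $M_*$ be a finite cover with $\bar M_*$ locally CAT(0). A finite cover of a CAT(1) link is CAT(1), so we may pass to a further cover and assume that $\pi_1(M_*)$ is characteristic in $\pi_1(M)$. In Theorem \ref{hyp} we take $M_*=M$.

Let $(X,d)$ be the universal cover of $\bar M_*$, a proper CAT(0) space. Pulling it back to $M_*$ gives a regular cover $\tilde M\to M$, with deck group $\Gamma$, and a proper equivariant collapsing map $\pi:\tilde M\to X$. The group $\Gamma$ acts properly on $X$ with quotient $\bar M$. Fix a lift $\tilde\varphi$ of $\varphi$ to $\tilde M$, and let $\Phi$ be the induced map of $X$. There is an automorphism $\theta$ of $\Gamma$ with $\tilde\varphi\gamma=\theta(\gamma)\tilde\varphi$.

For $m=(a,b)\in(0,\infty)^2$, let $d_m$ be the path metric on $X$ defined by the form $a^2|v_u|^2+b^2|v_s|^2$ on the regular set. It is $\Gamma$-invariant, increasing in $a$ and $b$, and homogeneous of degree one in $m$. We abbreviate $d^t=d_{(e^t,e^{-t})}$. We have
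$$\nu_u=\lim_{b\to0}d_{(1,b)},\qquad \nu_s=\lim_{a\to0}d_{(a,1)} .$$
These are $\Gamma$-invariant pseudometrics, and
\begin{equation}\label{scale}
\nu_u(\Phi x,\Phi y)=\lambda\,\nu_u(x,y),\qquad \nu_s(\Phi x,\Phi y)=\lambda^{-1}\nu_s(x,y).
\end{equation}

\subsection{Asymptotic cones}

An \emph{asymptotic cone} of $X$ is an ultralimit of pointed spaces $(X,\kappa_id,x_i)$ with $\kappa_i\to0$. The functions $d_m,\nu_u,\nu_s$, multiplied by $\kappa_i$, pass to the limit, and we keep their names. An ultralimit of blow-ups of an asymptotic cone at a point is again an asymptotic cone of $X$, for the product ultrafilter \cite{DS}.

In a cone, a \emph{leaf of type $u$} is a class of the relation $\nu_s=0$, and a \emph{leaf of type $s$} is a class of the relation $\nu_u=0$.

\subsection{Warped products}\label{warp}

Let $K$ be a set with geodesic metrics $d^t$, $t\in\R$, such that $d^{t'}\leq e^{|t-t'|}d^t$. Let $W(K)$ be $K\times\R$ with the length metric in which a path $(x(\tau),t(\tau))$ has speed $(\dot t^2+|\dot x|_t^2)^{1/2}$. Here $|\dot x|_t$ is the speed for $d^t$.

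On a slab of height $\epsilon$ this metric is within a factor $e^\epsilon$ of a product metric. So a distance $L$ is determined, up to a factor $e^{2\epsilon}$, by chains of about $L/\epsilon$ points. It follows that $K\mapsto W(K)$ commutes with ultralimits.

In the setting of Theorem \ref{hyp}, let $G$ be the fundamental group of the mapping torus. It acts properly, cocompactly and isometrically on $W(X)$, being generated by $\Gamma$ and by $(x,t)\mapsto(\Phi x,t-\log\lambda)$. The same is true if all the $d^t$ are multiplied by a constant.

We will use two known results.

\begin{prop}[{\cite[Theorem 1.1]{AB}}]\label{ab}
The warped product $\R\times_fP$ is CAT($-1$) if $P$ is a complete CAT(0) space and $f(t)=e^{\pm t}$. It is also CAT($-1$) if $P$ is a compact interval, $f>0$, and $f''\geq f$ in the barrier sense.
\end{prop}

\begin{prop}[{\cite{Gr}, \cite[Theorem A.1]{Co}}]\label{ch}
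For every $\delta>0$ there is $\sigma>0$ with the following property. A simply connected geodesic space is Gromov hyperbolic if all its balls of radius $\sigma$ satisfy the four-point inequality with constant $\delta$.
\end{prop}

\section{Examples}

\noindent\emph{Example 1:} Let $M$ be a closed surface. If $\chi(M)<0$ there are no flats in $X$, and Theorem \ref{hyp} recovers the hyperbolicity of $G$. If $M$ is a torus, then $X$ itself is a mixed flat and $G$ is a lattice in Sol.

\medskip\noindent\emph{Example 2:} Take the product of two pseudo-Anosov maps of closed surfaces with the same stretch factor. An unstable line in one factor times a stable line in the other is a mixed flat. In each factor, changing $m$ reparametrizes the geodesics. So, in the product, the $d_m$-geodesic between two points moves with $m$.

\medskip\noindent\emph{Example 3:} Let $\zeta=e^{2\pi i/5}$. Martelli's space $\bar F$ is a triple branched cover of the quotient of the torus $\mathbb C^2/\Z[\zeta]$ by a dihedral group, and $\varphi$ is induced by multiplication by the golden ratio. For a suitable finite cover, $\bar F_*$ is locally CAT(0) and its mapping torus has hyperbolic fundamental group \cite{Ma}. By Theorem \ref{hyp}, none of the flats in the universal cover of $\bar F_*$ is mixed.

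\section{Rescaling the two foliations}

On the regular part of a cone $C_p$, let $U^p$ and $V^p$ be the components along $E^u$ and $E^s$ of the radial vector field. In flat coordinates $(u,s)$ centered at the vertex, they are $(u,0)$ and $(0,s)$.

Let $q\in C_p$, and let $v$ be the radial vector at $q$. Homotheties preserve the strata of $C_p$, so $v\in T_q$. Near $q$, the radial fields centered at $p$ and at $q$ differ by $v$. So, by Lemma \ref{split},
\begin{equation}\label{fields}
U^p=U^q+v_u,\qquad V^p=V^q+v_s,\qquad\text{with } v_u,v_s\in T_q .
\end{equation}

\begin{lema}\label{local}
There is a continuous action $m\mapsto S^p_m$ of $(0,\infty)^2$ on $C_p$, given in flat coordinates by $(u,s)\mapsto(au,bs)$. The map $S^p_m$ is an isometry from $(C_p,d_m)$ to $(C_p,d)$ that preserves the splitting. In particular, every $(X,d_m)$ is CAT(0).
\end{lema}

\begin{proof}
The fields $U^p$ and $V^p$ commute, and their sum is complete. We show that $U^p$ is complete on the regular set. It grows at most linearly, so we only need to keep its orbits away from the singular set.

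Let $\rho$ be the distance to the singular set. Let $z$ be a regular point where $\rho$ is differentiable, and let $c$ be a shortest unit speed segment from a singular point $q$ to $z$. It leaves $q$ orthogonally to $T_q$. By \eqref{fields}, the function $\langle U^p,\dot c\rangle$ tends to $0$ at $q$. Its derivative along $c$ is $|\dot c_u|^2\leq1$, and $\dot c=\nabla\rho$ at $z$. So, $|\langle U^p,\nabla\rho\rangle|\leq\rho$ almost everywhere. Hence $\log\rho$ changes at speed at most $1$ along orbits, and $U^p$ is complete.

The flows of $U^p$ and $V^p$ rescale the metric along $E^u$ and $E^s$, respectively. They define $S^p_m$ on the regular set, and $S^p_m$ extends to the completion. Therefore $(X,d_m)$ has the same local models as $(X,d)$, and the Cartan--Hadamard theorem applies.
\end{proof}

Integrating \eqref{fields}, we obtain, for $z$ near $q$ and $m=(a,b)$ near $(1,1)$,
\begin{equation}\label{change}
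S^p_mz=S^q_mz+(a-1)v_u+(b-1)v_s ,
\end{equation}
where the sum denotes translation along the factor $T_q$ of $C_q$.

\begin{prop}\label{convex}
For all $x,y\in X$, the function $m\mapsto d_m(x,y)$ is convex.
\end{prop}

\begin{proof}
The function is continuous, so it is enough to prove midpoint convexity locally. All the metrics $d_m$ have the same local models, so we may work near $m=(1,1)$.

Choose points $x=q_0,q_1,\dots,q_k=y$ in order along the $d$-geodesic, and points $p_1,\dots,p_k$, such that $q_{i-1}$ and $q_i$ lie well inside a conical neighborhood of $p_i$. Let $m',m''$ be close to $(1,1)$, with midpoint $\bar m$. Let $q'_i$ and $q''_i$ divide the $d_{m'}$-geodesic and the $d_{m''}$-geodesic from $x$ to $y$ in the same proportions as the $q_i$. By uniqueness of geodesics, they are close to $q_i$.

Write $\midp$ for the midpoint with respect to $d$, and define $\bar q_i$ by
\begin{equation}\label{mid}
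S^{p}_{\bar m}\bar q_i=\midp\big(S^{p}_{m'}q'_i,\ S^{p}_{m''}q''_i\big),
\end{equation}
with $p=q_i$. Then $\bar q_0=x$ and $\bar q_k=y$. The translation in \eqref{change} is an affine function of $m$, and midpoints in the product $T_{q_i}\times C'_{q_i}$ are taken factor by factor. So, \eqref{mid} also holds with $p=p_i$ and with $p=p_{i+1}$, whenever these are defined.

Now use Lemma \ref{local} and the convexity of the distance in the CAT(0) cone $C_{p_i}$:
$$d_{\bar m}(\bar q_{i-1},\bar q_i)\leq\tfrac12d_{m'}(q'_{i-1},q'_i)+\tfrac12d_{m''}(q''_{i-1},q''_i).$$
Summing over $i$ gives $d_{\bar m}(x,y)\leq\frac12d_{m'}(x,y)+\frac12d_{m''}(x,y)$.
\end{proof}

\begin{cor}\label{main}
In $X$, and in each of its asymptotic cones, $d_m$ is convex in $m$ and
$$\max\{a\nu_u,\,b\nu_s\}\leq d_{(a,b)}\leq a\nu_u+b\nu_s .$$
\end{cor}

\begin{proof}
The first inequality follows from monotonicity. A convex homogeneous function is subadditive, so $d_{(a,b)}\leq d_{(a,\epsilon)}+d_{(\epsilon,b)}$. Let $\epsilon\to0$. All the statements pass to ultralimits.
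\end{proof}

In particular, $d=\nu_u$ on any set where $\nu_s$ vanishes. By \eqref{scale}, the iterates of a small unstable disc are isometrically embedded Euclidean discs of growing radius. So, $\nu_u$ is unbounded, and $X$ contains flats when $n\geq2$. Another consequence of \eqref{scale} is the following.

\begin{cor}\label{exp}
If $d(\Phi^kx,\Phi^ky)\leq R$ for $k=j$ and $k=-j$, then $d(x,y)\leq2R\lambda^{-j}$. In particular, two orbits of $\Phi$ that stay at bounded distance coincide.
\end{cor}

\section{Global shadowing and entropy}

\begin{lema}\label{per}
Regular periodic points of $\varphi$ are dense in $\bar M$.
\end{lema}

\begin{proof}
Since $\varphi$ preserves volume, recurrent regular points are dense. Let $z$ be one, and take a small flat box $B^u(r)\times B^s(r)$ centered at $z$. Choose $j$ with $\lambda^j\geq2$ and $\varphi^j(z)$ within $r/4$ of $z$. The map $\varphi^j$ is locally affine on the whole regular set. So, it sends $B^u(\lambda^{-j}r/2)\times B^s(r/2)$ into the box by a formula
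$$(u,s)\mapsto(u_0+\lambda^jO_1u,\ s_0+\lambda^{-j}O_2s),$$
with $O_1,O_2$ orthogonal and $|u_0|,|s_0|\leq r/4$. The fixed point of this affine map lies in the smaller box.
\end{proof}

Let $g:M\to M$ be continuous and homotopic to $\varphi$. Lifting the homotopy from $\tilde\varphi$ gives $\tilde g:\tilde M\to\tilde M$ with $\tilde g\gamma=\theta(\gamma)\tilde g$. By equivariance, $C=\sup_yd(\pi\tilde gy,\Phi\pi y)$ is finite. We say that a full orbit $(y_k)_{k\in\Z}$ of $\tilde g$ \emph{shadows} $x\in X$ if $\sup_kd(\pi y_k,\Phi^kx)<\infty$.

\begin{prop}\label{shadow}
An orbit of $\tilde g$ shadows at most one point, and then the supremum above is at most $R=C(\lambda+1)/(\lambda-1)$. Every point of $X$ is shadowed.
\end{prop}

\begin{proof}
Uniqueness follows from Corollary \ref{exp}. Let $A$ and $B$ be the suprema of $\nu_u(\pi y_k,\Phi^kx)$ and $\nu_s(\pi y_k,\Phi^kx)$. By \eqref{scale}, we have $\lambda A\leq C+A$ and $B\leq C+B/\lambda$. So, $A+B\leq R$, and Corollary \ref{main} gives the bound.

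Since $\pi$ is proper, this uniform bound shows that the set of shadowed points is closed. By Lemma \ref{per}, it remains to treat a regular point $x$ with $\gamma\Phi^jx=x$ for some $\gamma\in\Gamma$ and $j\geq1$.

The map $\gamma\Phi^j$ multiplies $\nu_u$ and $\nu_s$ by factors different from $1$. By Corollary \ref{main}, $x$ is its only fixed point. So, $\pi^{-1}(x)$ is the only fixed point of $\gamma\tilde\varphi^j$, and it has index $\pm1$. The index of the fixed point class defined by a lift to a regular cover is a homotopy invariant \cite[Chapter III]{Ji}. Hence $\gamma\tilde g^j$ has a fixed point $y_0$.

The projection of $y_0$ to $M$ is periodic for $g$. Lift its periodic full orbit to an orbit $(y_k)$ through $y_0$. Then $y_{k+j}=\theta^k(\gamma^{-1})y_k$ for all $k$, and the points $\Phi^kx$ satisfy the same relation. So, $d(\pi y_k,\Phi^kx)$ is periodic in $k$, and $x$ is shadowed.
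\end{proof}

\begin{lema}\label{hphi}
The entropy of $\varphi$ is $n\log\lambda$, both on $\bar M$ and on $M$.
\end{lema}

\begin{proof}
The maps $\varphi^{\pm1}$ are $\lambda$-Lipschitz on $\bar M$. For fixed $\epsilon$, we can cover $\bar M$ by $O(\lambda^{2nj})$ sets of diameter $\epsilon\lambda^{-j}$. Their diameters stay at most $\epsilon$ for all times $|k|\leq j$. So, $h(\varphi|\bar M)\leq n\log\lambda$.

Now let $\lambda\epsilon$ be less than the injectivity radius of $\bar M_*$. A ball of diameter $\epsilon$ in $X$ contains at least a constant times $\lambda^{2nj}$ points at mutual distances greater than $2\epsilon\lambda^{-j}$. By Corollary \ref{exp}, any two of them are more than $\epsilon$ apart at some time $|k|\leq j$. If $|k|$ is minimal, their distance is at most $\lambda\epsilon$, and so it is the same in $\bar M_*$. The entropy on $\bar M_*$ is therefore at least $n\log\lambda$. It equals the entropy on $\bar M$, because the factor map is finite-to-one \cite{Bo}.

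Near a point at infinity $p$ we have $\varphi=I\circ S^p_{(\lambda,1/\lambda)}$, where $I:C_p\to C_{\varphi(p)}$ is an isometry that preserves the splitting. The ratio $|U^p|/|V^p|$ defines a continuous function from $\partial M$ to $[0,\infty]$, and $\varphi$ multiplies it by $\lambda^2$. So, invariant measures on $\partial M$ are carried by the set where the ratio is $0$ or $\infty$. There $S^p_m$ fixes every direction, and $\varphi$ acts isometrically. Hence $h(\varphi|\partial M)=0$. The variational principle gives $h(\varphi|M)=h(\varphi|\bar M)$.
\end{proof}

\begin{lema}\label{growth}
We have $h(\varphi_*)=\log\lambda$.
\end{lema}

\begin{proof}
By Lemma \ref{per}, after passing to a power we may assume that the base point is a regular fixed point, and that $\Phi$ fixes a lift $x$ of it. Since $\nu_u$ is unbounded and $\Gamma$ is cocompact, $\nu_u(x,\gamma x)>0$ for some $\gamma\in\Gamma$. Then $d(x,\theta^k(\gamma)x)\geq\lambda^k\nu_u(x,\gamma x)$. As $\Gamma$ is a quotient of $\pi_1(M)$, this gives $h(\varphi_*)\geq\log\lambda$.

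For the other inequality, represent a generator by a polygonal loop in the regular set. Its $k$-th image has the same number of straight segments, and length $O(\lambda^k)$. Choose $\epsilon$ so that the $2\epsilon$-balls about the points at infinity are conical, disjoint, and miss the base point.

The distance to a vertex is convex along a straight segment in its cone. So, a segment must leave a $2\epsilon$-ball between two visits to the $\epsilon$-balls, and there are $O(\lambda^k)$ visits. Each straight piece subtends an angle less than $\pi$ at the vertex, so it can be pushed radially to an arc of bounded length on the $\epsilon$-sphere. We obtain a loop of length $O(\lambda^k)$ in the complement of the open $\epsilon$-balls. This complement is a compact deformation retract of $M$, so the word length is $O(\lambda^k)$.
\end{proof}

We can now prove the dynamical statements.

\begin{proof}[Proof of Theorem \ref{ent}]
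The two equalities are Lemmas \ref{hphi} and \ref{growth}. By Proposition \ref{shadow}, the orbits of $\tilde g$ that shadow a point form a closed set in the product topology. The shadowed point depends continuously and equivariantly on the orbit, and every point of $X$ occurs.

Dividing by $\Gamma$, we get a compact invariant subset of the inverse limit of $(M,g)$ that has $\varphi|\bar M$ as a factor. The inverse limit has entropy $h(g)$, and it is $M$ itself if $g$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
The stretch factors agree by Theorem \ref{ent}. Choose a cover $M_*$ that works for both maps. Then $X$ carries two $\Gamma$-invariant geodesic metrics $d,d'$, which are quasi-isometric. Let $\Psi:X\to X$ be induced by the lift of $\psi$ given by the homotopy.

Consider the pairs $(x,y)$ for which $d(\Phi^kx,\Psi^ky)$, $k\in\Z$, is bounded. By Proposition \ref{shadow}, applied to each map, they form the graph of a $\Gamma$-equivariant homeomorphism $H$ at bounded distance from the identity. It satisfies $H\Phi=\Psi H$, and $d'(Hx,Hy)\leq Kd(x,y)+K$ for some $K$.

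Apply this inequality to $\Phi^kx$ and $\Phi^ky$, divide by $\lambda^{|k|}$, and let $k\to\pm\infty$. We get $\nu'_u(Hx,Hy)\leq K\nu_u(x,y)$, and the same for $\nu_s$. By Corollary \ref{main}, $H$ is Lipschitz, and by symmetry so is its inverse. If $M$ is closed, it is aspherical, and equivariance shows that the induced conjugacy is homotopic to the identity.
\end{proof}

\section{Flats in asymptotic cones}

From now on $\bar M$ is locally CAT(0). A \emph{flat square} is an isometrically embedded Euclidean square. We will show that both sides of Theorem \ref{hyp} are equivalent to the condition
\begin{equation}\tag{$*$}\label{star}
\text{every flat square in every asymptotic cone of $X$ lies in a leaf.}
\end{equation}

\begin{lema}\label{pure}
Let $Q$ be a flat square in an asymptotic cone. Suppose that $\int_{Q'}d\alpha\wedge d\beta=0$ for every square $Q'\subset Q$ and all functions $\alpha=\nu_u(\cdot,z)$, $\beta=\nu_s(\cdot,w)$ with $z,w\in Q$. Then $Q$ lies in a leaf.
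\end{lema}

\begin{proof}
Let $\alpha_j$ and $\beta_j$ be the functions given by a countable dense subset of $Q$. Almost everywhere, $d\alpha_j\wedge d\beta_k=0$ for all $j,k$. Define seminorms
$$N_u(v)=\sup_j|d\alpha_j(v)|,\qquad N_s(v)=\sup_k|d\beta_k(v)| .$$
Along almost every line in a given direction $v$, these are the speeds for $\nu_u$ and $\nu_s$ \cite[proof of Theorem 1.1.2]{AGS}. By Corollary \ref{main}, almost everywhere we have $\max\{N_u,N_s\}\leq|\cdot|\leq N_u+N_s$.

If $N_u$ and $N_s$ were both non-zero at such a point, all the forms $d\alpha_j,d\beta_k$ would be proportional. A vector in their common kernel would violate the last inequality. So, there is a measurable set $A\subset Q$ such that $N_u=1_A|\cdot|$ and $N_s=(1-1_A)|\cdot|$ almost everywhere.

On almost every translate of a given segment, the $\nu_u$-length and the $\nu_s$-length therefore add up to the length. Since $d\leq\nu_u+\nu_s$, each of them equals the corresponding distance between the endpoints. Let $\chi$ be a smooth bump function with small support, and let $e$ be the average of the translates of $1_A$ against $\chi$. Away from $\partial Q$ we get
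$$\int\nu_u(x+v,y+v)\chi(v)\,dv=\int_{[x,y]}e .$$
The left side satisfies the triangle inequality. So, straight segments minimize the integral of the smooth function $e$. By the first variation formula, the derivative of $e$ normal to any segment is zero, and $e$ is constant. As $\chi$ is arbitrary, $A$ has zero or full measure. Thus $\nu_u$ or $\nu_s$ vanishes on $Q$.
\end{proof}

To check the hypothesis of this lemma, we approximate flat squares in $X$. Let $Q$ be a flat square of side $l$ in a cone with scaling factors $\kappa_i$, and put $L_i=l/\kappa_i$. Two opposite sides of $Q$ are limits of geodesics $c_i,c'_i:[0,L_i]\to X$ of constant speed. Define $f_i:[0,L_i]^2\to X$ by letting $f_i(r,\cdot)$ be the constant speed geodesic from $c_i(r)$ to $c'_i(r)$.

By convexity of the distance, $f_i$ is $(1+o(1))$-Lipschitz in each variable. After rescaling, the $f_i$ converge to the isometric parametrization of $Q$. Let $z,w$ be the limits of points $z_i,w_i\in X$. Put $\alpha_i=\nu_u(f_i(\cdot),z_i)$ and $\beta_i=\nu_s(f_i(\cdot),w_i)$, and let $J_i$ be the Jacobian of $(\alpha_i,\beta_i)$.

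By Stokes' formula, the integral of a Jacobian over a square is a boundary integral. It is therefore continuous under uniform convergence with bounded Lipschitz constants. So, along the ultrafilter,
\begin{equation}\label{jac}
\int_Qd\alpha\wedge d\beta=\lim\kappa_i^2\int_{[0,L_i]^2}J_i=\lim\kappa_i^2\oint_{\partial[0,L_i]^2}\alpha_i\,d\beta_i .
\end{equation}

\begin{lema}\label{nec}
If $G$ is hyperbolic, then \eqref{star} holds.
\end{lema}

\begin{proof}
The space $W(X)$ is hyperbolic, so it satisfies a coarse linear isoperimetric inequality \cite[III.H.2]{BH}. That is, for some $K$, any loop of length $L$ is the sum, as a $1$-chain, of at most $K(L+1)$ loops of length at most $K$.

Suppose one of these short loops meets height $t$. Its projection to $X$ has $\nu_u$-length at most $Ke^{K-t}$ and $\nu_s$-length at most $Ke^{K+t}$. So, the integral of $\nu_u(\cdot,z_i)\,d\nu_s(\cdot,w_i)$ over it is at most $K^2e^{2K}$ in absolute value.

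Place the loop $f_i(\partial[0,L_i]^2)$ at height $0$. The last integral in \eqref{jac} is then $O(L_i)$, and the limit is zero. This holds for every flat square, so Lemma \ref{pure} applies.
\end{proof}

\begin{lema}\label{flats}
Condition \eqref{star} holds if and only if $X$ contains no mixed flat.
\end{lema}

\begin{proof}
The rescaled limit of large concentric squares in a mixed flat is a flat square that lies in no leaf.

Conversely, suppose that \eqref{star} fails. By Lemma \ref{pure}, the integral \eqref{jac} is non-zero for some flat square. After passing to a subsequence, and changing the sign of $\beta_i$ if necessary, the mean of $J_i$ is at least some $\eta>0$. Also $|J_i|\leq3$ for large $i$.

Subdivide $[0,L_i]^2$ dyadically, and remove the maximal dyadic squares on which the mean of $J_i$ is less than $\eta/2$. What remains is a set $A_i$ of relative measure at least $\eta/6$. Every dyadic square that meets $A_i$ in a point interior to it has mean at least $\eta/2$.

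Each curve $f_i(\cdot,r')$ is $(1+o(1))$-Lipschitz, and its endpoints are at distance $(1-o(1))L_i$, uniformly in $r'$. By the triangle inequality, for each fixed $R$ the function
$$d\big(f_i(r-R,r'),f_i(r+R,r')\big)$$
tends to $2R$ outside sets of relative measure tending to zero. By a diagonal argument we can choose points $v_i\in A_i$, off the dyadic grid, such that this function tends to $2R$ at $v_i$ for every integer $R$, and such that the distance from $v_i$ to the boundary tends to infinity.

Move $v_i$ to the origin, compose $f_i$ with elements of $\Gamma$, and subtract constants from $\alpha_i$ and $\beta_i$. A subsequence converges locally uniformly to $f:\R^2\to X$ and $\alpha,\beta:\R^2\to\R$. The oscillations of $\alpha$ and $\beta$ on a set are bounded by the $\nu_u$-diameter and the $\nu_s$-diameter of its image under $f$.

The curves $f(r,\cdot)$ are unit speed geodesic lines at bounded distance from each other. So, they lie in a convex product $\R\times N\subset X$, as fibers over points of $N$ \cite[II.2.14]{BH}. The curve $f(\cdot,0)$ is also a geodesic line. Hence $f$ is an affine map onto a line or onto a flat.

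Taking limits of dyadic squares containing $v_i$, we find for each $k$ a square $Q_k\ni0$ of side $l_k\in[2^k,2^{k+1}]$ with
$$\oint_{\partial Q_k}\alpha\,d\beta=\int_{Q_k}d\alpha\wedge d\beta\geq\frac\eta2\,l_k^2 .$$
If the image of $f$ were a line, $\alpha$ and $\beta$ would be functions of one linear form, and the integral would vanish. So, the image is a flat. The boundary integral is at most $4l_k$ times the oscillation of $\alpha$, and also at most $4l_k$ times that of $\beta$. Thus both diameters of $f(Q_k)$ are at least $\eta l_k/8$. Since $f(Q_k)$ lies within $2l_k$ of $f(0)$, the flat is mixed.
\end{proof}

\section{Hyperbolicity of the mapping torus}

In this section we assume \eqref{star} and fix an asymptotic cone $Y$ of $X$. All the metrics $d^t$ on $Y$ are complete and CAT(0). We write $[x,y]$ for the $d$-geodesic. By Corollary \ref{main}, $d^t=e^td$ on a leaf of type $u$, and $d^t=e^{-t}d$ on a leaf of type $s$. Two leaves of different types share at most one point.

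\begin{lema}\label{cut}
Suppose that $x,y\in Y$ are joined by a path that misses the interior of $[x,y]$. Then $[x,y]$ lies in a leaf.
\end{lema}

\begin{proof}
Let $z$ be an interior point of $[x,y]$. Choose points $x=p_0,\dots,p_k=y$ along the path, so close that $\angle_z(p_{j-1},p_j)<\pi$ for all $j$. Blow up $Y$ at $z$ along any sequence of scales $r_i\to0$. The result is an asymptotic cone of $X$, in which the segments $[z,p_j]$ become rays.

Distances between points on two of these rays are given by the Euclidean law of cosines for the angle at $z$. So, two consecutive rays coincide or bound a flat sector \cite[II.2.9]{BH}. By \eqref{star}, applied to overlapping squares, each sector lies in a leaf. Adjacent sectors share a ray, so they lie in the same leaf. The first and last rays are distinct, so there is at least one sector. Hence the blow-up of $[x,y]$ lies in a leaf.

Let $z_r$ be the point of $[x,y]$ at signed distance $r$ from $z$. We have shown that, as $r\to0^+$, the vector
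$$\frac1r\big(\nu_u(z,z_r),\ \nu_u(z,z_{-r}),\ \nu_s(z,z_r),\ \nu_s(z,z_{-r})\big)$$
can only accumulate at $(1,1,0,0)$ and $(0,0,1,1)$. It is continuous in $r$, so it converges to one of them.

Thus, at every interior point, the speeds of $[x,y]$ for $\nu_u$ and $\nu_s$ exist and equal $\tau(z)$ and $1-\tau(z)$, with $\tau(z)\in\{0,1\}$. The two lengths of any subsegment add up to its length. Since $d\leq\nu_u+\nu_s$, they equal the distances between its endpoints. So, $\nu_u(x,\cdot)$ is differentiable at every interior point of $[x,y]$, with derivative $\tau$. By Darboux's theorem $\tau$ is constant.
\end{proof}

\begin{lema}\label{tree}
The following holds in $Y$:
\begin{enumerate}
\item The geodesics of $d^t$, as sets, do not depend on $t$, and leaves are closed and convex.
\item Every geodesic triangle consists of three legs, possibly trivial, attached to a point or to the vertices of a triangle contained in a leaf.
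\item The nearest point projection onto a geodesic segment is the same for all the metrics $d^t$.
\end{enumerate}
\end{lema}

\begin{proof}
Suppose that the $d^t$-geodesic from $x$ to $y$ is not contained in $[x,y]$. Then one of its subarcs meets $[x,y]$ exactly in its two endpoints $x',y'$. By Lemma \ref{cut}, $[x',y']$ lies in a leaf, so it is a second $d^t$-geodesic from $x'$ to $y'$. This is impossible in a CAT(0) space.

If $\nu_s(x,y)=0$ and $w\in[x,y]$, we now have $\nu_s(x,w)\leq e^td^t(x,y)=e^{2t}d(x,y)$ for all $t$. So, $\nu_s(x,w)=0$. The other type is symmetric, and item 1 follows.

Since geodesics are unique, removing from a triangle the common initial segments at its three vertices leaves a point or a simple closed triangle. In the second case each side lies in a leaf, by Lemma \ref{cut}. Two of the sides have the same type and share a vertex, so they lie in one leaf. That leaf contains the third side by convexity. This proves item 2.

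It follows that the angle between two segments $[w,x]$ and $[w,z]$ does not depend on $t$. Indeed, by item 2 there are three cases. If they share an initial segment, the angle is $0$. If $w\in[x,z]$, it is $\pi$. Otherwise both start inside one leaf, where $d^t$ is a multiple of $d$. The projection of a point $z\notin[x,y]$ is the point $w\in[x,y]$ at which $[w,z]$ makes an angle at least $\pi/2$ with each direction along $[x,y]$. This gives item 3.
\end{proof}

\begin{lema}\label{limit}
The space $W(Y)$ satisfies the four-point inequality with constant $3$.
\end{lema}

\begin{proof}
By Lemma \ref{tree}, the projection $Y\to[x,y]$ is $1$-Lipschitz for all the $d^t$ at once. So, the ladder $W([x,y])$ is isometrically embedded in $W(Y)$. It is complete and locally compact, hence geodesic. For each pair of points of $W(Y)$, lying over $x$ and $y$, choose a geodesic between them in this ladder. We claim that triangles made of chosen geodesics are $1$-slim.

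Consider three points over $x,y,z\in Y$, and the decomposition of the triangle $xyz$ given by Lemma \ref{tree}. Let $P$ be the central point, or the leaf that contains the central triangle. Let $K$ be the abstract union of $P$ and the three legs, glued at their attaching points, with the glued metrics $d^t$. We show that $W(K)$ is CAT($-1$).

First, $W(P)$ is a line or $\R\times_{e^{\pm t}}P$, so it is CAT($-1$) by Proposition \ref{ab}. Next, subdivide the legs finely. Replace each subsegment $[p,q]$ by a unit interval whose metric at height $t$ is multiplied by $f(t)=d^t(p,q)$. By Corollary \ref{main}, $f(t)$ is a convex homogeneous function of $(e^t,e^{-t})$. So, it is a supremum of functions $Ae^t+Be^{-t}$, and $f''\geq f$ in the barrier sense. By Proposition \ref{ab}, the strip over $[p,q]$ is CAT($-1$).

These strips and $W(P)$ are glued in a tree-like pattern along vertical lines, which are complete geodesics. The result is CAT($-1$), by the gluing theorem \cite[II.11.1]{BH}. Each $d^t$ is additive along the legs, so the modified spaces converge to $K$ as the mesh tends to zero. By \ref{warp}, $W(K)$ is an ultralimit of CAT($-1$) spaces, and so it is CAT($-1$).

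The natural map $W(K)\to W(Y)$ is $1$-Lipschitz, and it preserves lengths in the three ladders. So, the three chosen geodesics lift to geodesics of $W(K)$. There they form a $1$-slim triangle, which proves the claim.

Finally, let $p,q,r,o\in W(Y)$, and write $pq$ for the chosen geodesic. By slimness, the Gromov product satisfies $(p|q)_o\leq\operatorname{dist}(o,pq)\leq(p|q)_o+2$. Applying slimness once more, to the triangle $pqr$, we get $(p|r)_o\geq\min\{(p|q)_o,(q|r)_o\}-3$.
\end{proof}

We conclude with the proof of the hyperbolization theorem.

\begin{proof}[Proof of Theorem \ref{hyp}]
If $G$ is hyperbolic, there are no mixed flats by Lemmas \ref{nec} and \ref{flats}.

Suppose now that there are no mixed flats. Then \eqref{star} holds, by Lemma \ref{flats}. Let $W_i$ be the space $W(X)$ built from the metrics $d^t/i$, and fix a base point $(x_0,0)$. By \ref{warp}, an ultralimit of the $W_i$ is $W(Y)$, where $Y$ is an asymptotic cone of $X$.

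The group $G$ acts on each $W_i$, and its orbits are $D$-dense with $D$ independent of $i$. Let $\sigma$ be the constant of Proposition \ref{ch} for $\delta=4$. By Lemma \ref{limit}, for some $i$ the ball of radius $\sigma+D$ about the base point of $W_i$ satisfies the four-point inequality with constant $4$. Then so does every ball of radius $\sigma$ in $W_i$.

The space $W_i$ is homeomorphic to $X\times\R$, so it is simply connected. By Proposition \ref{ch} it is Gromov hyperbolic. Since $G$ acts on it properly and cocompactly, $G$ is hyperbolic.
\end{proof}

\end{document}
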